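\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Xns}{X_{\mathrm{ns}}^+}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assump}[theorem]{Assumption}

\begin{document}

\title[Rational points on $\Xns(27)$ via a $3$-adic congruence]{Rational points on the non-split Cartan modular curve of level 27 via a $3$-adic congruence}
\author{Claude}
\date{Autonomous unpublished manuscript}

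\begin{abstract}
Balakrishnan, Betts, Hast, Jha, and M\"uller proved that $\Xns(27)$ has exactly eight rational points, all CM, and so finished the classification of $3$-adic Galois images of elliptic curves over $\Q$. Their proof rests on a machine computation of $13$-adic heights on a genus $3$ quotient defined over $\Q(\zeta_3)$.

We give a proof that can be checked by hand. It works on the same quotient, but at the bad prime $3$, where one congruence between intersection numbers and integrals isolates the known points. It does not use the Mordell--Weil rank of the quotient, Hecke correspondences, an explicit semistable model, or $p$-adic Hodge theory.
\end{abstract}
\maketitle

\section{Introduction}

Mazur's ``Program B'' \cite{Maz77} asks which groups occur as Galois images of elliptic curves. For $\ell$-adic images over $\Q$, the case $\ell=2$ is due to Rouse and Zureick-Brown \cite{RZB15}. Rouse, Sutherland, and Zureick-Brown \cite{RSZB22} reduced the case $\ell=3$ to finding the rational points on the genus $12$ curve $\Xns(27)$. They also found a quotient of this curve which is a smooth plane quartic over $F=\Q(\zeta_3)$.

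Balakrishnan, Betts, Hast, Jha, and M\"uller \cite{BBHJM} determined the $F$-points of the quartic by extending quadratic Chabauty to number fields. Their proof uses the rank of the Jacobian (by Gross--Zagier and Kolyvagin--Logachev), Hecke correspondences, and Ossen's stable model at $3$ \cite{Oss23}. It ends with a {\tt Magma} computation of Nekov\'a\v{r} heights and of the zeros of $13$-adic power series in two variables. We know of no other proof of their main result, which we prove here without a computer.

\begin{theorem}[{\cite[Theorem 1.3]{BBHJM}}]\label{thm:main}
The curve $\Xns(27)$ has exactly eight rational points. They are CM points, of discriminants $-4$, $-7$, $-16$, $-19$, $-28$, $-43$, $-67$, and $-163$.
\end{theorem}

By \cite[Theorem 1.6 and Table 3]{RSZB22}, the $3$-adic image of a non-CM elliptic curve over $\Q$ either belongs to an explicit list of $47$ groups or normalises a non-split Cartan subgroup modulo $27$. Theorem~\ref{thm:main} excludes the second case, and so gives:

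\begin{theorem}[{\cite[Theorem 1.4]{BBHJM}}]\label{thm:images}
The $3$-adic Galois image of a non-CM elliptic curve over $\Q$ is conjugate to one of the $47$ groups counted in \cite[Table 3]{RSZB22}.
\end{theorem}

Our proof evaluates the denominator of the $j$-invariant of a rational point in two ways. First, it is a power of a term in an elliptic divisibility sequence, and this makes its $3$-adic logarithm small. Second, by adjunction, it is an intersection number on the quartic. The $3$-torsion of the Jacobian generates a $3$-extension of $F$ unramified outside $3$, so a global divisor class which is divisible by $3$ locally is divisible by $3$ globally. This forces a congruence on the intersection number, and the two evaluations disagree at any new point.

Apart from standard theory, we quote only Baran's formula for the $j$-map of $\Xns(9)$ and the Mordell--Weil groups of two elliptic curves, of conductors $27$ and $243$. We use that our points are defined over $\Q$. Thus we bypass, and do not reprove, the counts of $F$-points \cite[Theorems 1.1 and 1.2]{BBHJM} from which Theorem~\ref{thm:main} was first deduced.

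Section~\ref{sec:cong} proves the congruence for a general curve and compares it with earlier methods. Section~\ref{sec:app} applies it to the quartic.

\section{A congruence for 3-adic heights}\label{sec:cong}

\subsection{Notation}
The following notation is used throughout.
\begin{itemize}
\item $F=\Q(\omega)$, where $\omega=\zeta_3$.
\item $\pi=1-\omega$, $\bar\pi=2+\omega$, and $s=\omega\pi=\sqrt{-3}$. Thus $\pi^2=-3\omega$, $\pi^3=-3s$, and $s-\pi=3\omega$.
\item $R=\Z[\omega,1/3]$, $K=\Q_3(\omega)$, and $\cO=\Z_3[\omega]$. The valuation $v$ has $v(3)=1$.
\item $\log$: the $3$-adic logarithm with $\log3=0$.
\item $X/F$: a smooth projective curve of positive genus with an $F$-point, and $J$ its Jacobian.
\item $\cD\subset X_K$: a closed unit disc with coordinate $t\in F(X)$, contained in a larger open disc. We write $t_P$ for $t(P)$.
\end{itemize}
Since $K^\times=\pi^{\Z}\times\mu_6\times(1+3\cO)$, we have
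\begin{equation}\label{eq:log}
\log K^\times\subset3\cO .
\end{equation}
As $R$ is a principal ideal domain and $\log R^\times=0$, every fractional ideal of $R$ has a well-defined logarithm in $3\cO$.

\begin{assump}\label{ass}
The curve $X$ has a smooth projective model over $R$, and $[F(J[3]):F]$ is a power of $3$.
\end{assump}

\subsection{Division by 3}

\begin{lemma}\label{lem:sat}
Under Assumption~\ref{ass}, the group $J(K)/J(F)$ has no element of order~$3$.
\end{lemma}
\begin{proof}
Let $a\in J(K)$ with $3a\in J(F)$. Then $F(J[3],a)/F$ is a Galois $3$-extension unramified outside $\pi$. If the inertia group at $\pi$ were a proper subgroup, it would lie in a normal subgroup of index $3$, and $F$ would have an unramified cyclic cubic extension. So it is the whole Galois group. It fixes $a$, because $a\in J(K)$. Hence $a\in J(F)$.
\end{proof}

\subsection{Integration on the disc}
We use the $p$-adic integral of Colmez and Vologodsky, which is defined whatever the reduction of $X$; see \cite{Col98,Bes22}. We need three of its standard properties. Here $a$ and $b$ are divisors of degree zero over $\bar K$.
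\begin{enumerate}[(i)]
\item Let $L(a)$ be the vector of integrals over $a$ of a basis of holomorphic differentials. Then $L(a)=0$ if and only if the class of $a$ is torsion.
\item If $\eta_b$ has simple poles and residue divisor $b$, and $\dv f$ is disjoint from $b$, then $\int_{\dv f}\eta_b=\log f(b)$.
\item On an open disc, the integral is computed term by term, with $\log(t-t_Q)$ as the primitive of $dt/(t-t_Q)$. Indeed, the disc lies in a residue disc of a semistable model, where the integral is Coleman's \cite{BZ23}.
\end{enumerate}

Write $b=b_\cD+e$, where $b_\cD=\sum b_QQ$ is supported in $\cD$ and $e$ is disjoint from $\cD$. The differential
\[
\xi_b=\eta_b-\sum b_Q\frac{dt}{t-t_Q}
\]
is regular on $\cD$. For $a=\sum a_PP$ supported in $\cD$, put $g_a=\prod(t-t_P)^{a_P}$. If $a=\dv f$, then (ii) and (iii) give
\begin{equation}\label{eq:abel}
\int_a\xi_b=\log\,(f/g_a)(b_\cD)+\log f(e).
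\end{equation}
The function $f/g_a$ has no zero or pole on $\cD$. So \eqref{eq:abel} also holds when $a$ meets $b_\cD$, by moving $b_\cD$ slightly and passing to the limit.

\subsection{The congruence}\label{subsec:cong}
Suppose that Assumption~\ref{ass} holds. For disjoint $F$-rational divisors $a$ and $b$, let $[a,b]$ be the fractional ideal of $R$ whose exponents are the intersection numbers of their closures in the smooth model. For an $F$-point $P$ of $\cD$, let $[P,P]=\alpha^{-1}R$, where $dt$ is $\alpha$ times a generator of the cotangent module of the section $P$. Then
\begin{equation}\label{eq:princ}
[\dv f,b]=f(b)R\qquad(f\in F(X)^\times,\ \deg b=0),
\end{equation}
where the value of $f$ at a point $P\in\cD$ means its leading coefficient in $t-t_P$.

For $F$-points $P\ne Q$ of $\cD$ and $e$ disjoint from $\cD$, put
\[
\langle P,Q\rangle=\log[P,Q]-\log(t_P-t_Q),\quad
\langle P,P\rangle=\log[P,P],\quad
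\langle P,e\rangle=\log[P,e],
\]
and extend bilinearly. Note that $\langle P,Q\rangle=\langle Q,P\rangle$.

\begin{prop}\label{prop:cong}
Let $\Delta$ and $b=b_\cD+e$ be $F$-rational divisors of degree zero, with $\Delta$ and $b_\cD$ supported on $F$-points of $\cD$. Let $N$ be a power of $3$, and let $\Delta'$ be a $K$-rational divisor of degree zero on $\cD$ with $L(\Delta)=NL(\Delta')$. Then
\[
\langle\Delta,b\rangle\equiv\int_\Delta\xi_b-N\int_{\Delta'}\xi_b\pmod{3N\cO}.
\]
\end{prop}
\begin{proof}
By (i), $M(\Delta-N\Delta')=\dv f_1$ for some $M\ge1$ and $f_1\in K(X)$. Write $M=M_0M_1$, with $M_0$ prime to $3$ and $M_1$ a power of $3$. By Lemma~\ref{lem:sat}, the class of $M_0\Delta'$ lies in $J(F)$. So $M_0\Delta'-\Delta''=\dv f_2$ for some $f_2\in K(X)$ and some $F$-rational divisor $\Delta''$ disjoint from $b$.

The function $f_1f_2^{M_1N}$ has the $F$-rational divisor $M\Delta-M_1N\Delta''$, so it is a constant multiple of a function over $F$. Thus \eqref{eq:princ} and \eqref{eq:log} give
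\[
M\log[\Delta,b]\equiv\log f_1(b)\pmod{3MN\cO}.
\]
On the other hand, \eqref{eq:abel} gives
\[
\frac1M\log f_1(b)=\int_{\Delta-N\Delta'}\xi_b+\log g_\Delta(b_\cD)-N\log g_{\Delta'}(b_\cD).
\]
The last term lies in $3N\cO$ by \eqref{eq:log}, and $\log[\Delta,b]-\log g_\Delta(b_\cD)=\langle\Delta,b\rangle$.
\end{proof}

\subsection{Relation to other work}
Proposition~\ref{prop:cong} is an integrality statement for the Coleman--Gross height \cite{CG89}, with self-intersections normalised as in \cite{Gro86,BBM16}. Comparing two heights to find rational points is the principle of quadratic Chabauty \cite{BBM16,BD18}. Edixhoven and Lido \cite{EL23} showed that low $p$-adic precision can suffice. Closest to our argument is Jaswal's treatment of $\Xns(121)$ \cite{Jas26}, which isolates CM points by comparing valuations in a height identity. It works at good primes, with Hecke operators and machine computations. Lemma~\ref{lem:sat} replaces knowledge of the Mordell--Weil group in the same way that the Selmer group does in the work of Poonen and Stoll \cite{PS14,Sto17}.

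The descent in \S\ref{subsec:denom} also has precedents. \'Etale triple covers of the quartic were studied in \cite[\S9.1]{RSZB22}, and the case of rank zero occurs in Elkies's paper \cite{Elk06}. That the denominator of $j$ is a perfect power is also used in \cite{FL25} and \cite{Jas26}.

\section{Application to level 27}\label{sec:app}

\subsection{The curve $\Xns(9)$ and the CM points}
Put
\[
c=3u^3-3u+1,\qquad g=12u^3-3\pi u^2-6u+2-\omega .
\]
We use the same letter for a polynomial in $u=U/Z$ and its homogenisation. By \cite[Theorem 1.1]{Bar09}, the curve $\Xns(9)$ has a coordinate $u$ over $\Q$ (equal to $1/(y+1)$ in Baran's notation) for which $j=\gamma^3$, where
\[
\gamma=-3(1-9u^2+12u^3)(1+3u^3)(5-18u+18u^2-3u^3)/c^3
\]
is a coordinate on $\Xns(3)$. The cusps are the roots of $c$, each of which generates $\Q(\zeta_9)^+$. Expanding, one finds
\begin{align}
\gamma-12&=-27(1-3u^2)^2(1-3u+3u^2)^2/c^3,\label{eq:g12}\\
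\gamma-12\omega^2&=-3\pi g\cdot(1+3\omega u-3su^2+3\omega u^3)^2/c^3.\notag
\end{align}
So the only elliptic point over $\gamma=12$ is $u=\infty$, and the elliptic points over $\gamma=12\omega^2$ are the roots of $g$. The following values of $u$ give CM $j$-invariants.
\begin{equation}\label{eq:table}
\begin{array}{c|cccccccc}
u&\infty&1/3&2/3&0&3/4&-1&1/2&1\\\hline
\gamma&12&-960&255&-15&-640320&-5280&66&-96\\
\text{disc.}&-4&-43&-28&-7&-163&-67&-16&-19
\end{array}
\end{equation}

We will use two elementary facts about a non-split Cartan subgroup modulo $3^n$. An element of it with a primitive eigenvector is scalar, and an element of its normaliser which lies outside it has trace zero.

\begin{lemma}\label{lem:CM}
For $n\ge1$, the curve $\Xns(3^n)$ has exactly one rational point over each $j$-invariant in \eqref{eq:table}.
\end{lemma}
\begin{proof}
A point over $j(E)$ is an $\Aut(E)$-orbit of non-split Cartan subrings of $\End(E[3^n])$. As $3$ is inert in $\End(E)$, the subring $A=\End(E)/3^n$ gives a rational point. By the theory of complex multiplication, the Galois group of the CM field surjects onto $A^\times/\Aut(E)$. So some Galois element acts as an $\alpha\in A$ of order $8$ modulo $3$.

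If the orbit of $A'$ is rational, then $\epsilon\alpha$ normalises $A'$ for some $\epsilon\in\Aut(E)\subset\mu_4$. Modulo $3$, this element has order $8$, so it is not scalar and has non-zero trace. Hence it lies in $A'$ and generates both $A$ and $A'$.
\end{proof}

\subsection{From $\Xns(27)$ to a plane quartic}
From now on, $X$ is the plane quartic over $F$ with affine equation $\Phi(u,t)=0$, where $(u,t)=(U/Z,T/Z)$ and
\begin{multline*}
\Phi=(1-3u)t^3-3(su^2-3\omega u+\omega)t^2+(3\bar\pi u^3-6\bar\pi u^2-6\omega^2u-s)t\\
+3\omega u^4+2\pi u^3-3u^2+u .
\end{multline*}
The map $u$ is projection from the point $C=(0:1:0)\in X$, and $u(C)=1/3$. With $y=(1-3u)(t-\omega)-su^2$ and $d=2su^3-3u^2+(1-3\omega)u+\omega$, we have
\begin{align}
(1-3u)^2\Phi&=y^3+\bar\pi(1-\bar\pi u)c\,y+cd,\label{eq:trig}\\
9d^2+4s(1-\bar\pi u)^3c&=-\bar\pi(1-3u)^2g.\label{eq:d}
\end{align}
Hence the discriminant of $\Phi$ with respect to $T$ is $3\bar\pi Zc^2g$. Its square root defines the elliptic curve
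\begin{equation}\label{eq:B}
B\colon\quad W^2=\pi g=4\pi c-3(1-\pi u)^2=12\pi(u-\pi/3)^3+l^2,\qquad l=3\pi u-1+2\omega .
\end{equation}
The $3$-division polynomial of $B$ is proportional to $2gg''-(g')^2=48(3u-\pi)c$. By \eqref{eq:B}, the group $B(F)[3]$ therefore has order $3$, with non-zero points over $u=\pi/3$. The other six points of $B[3]$ are those over the cusps. They are defined over $F(\zeta_9)$ and form two Galois orbits, given by $W=\pm s(1-\pi u)$.

\begin{lemma}\label{lem:ass}
The equation $\Phi=0$ is smooth over $R$, and $X$ satisfies Assumption~\ref{ass}.
\end{lemma}
\begin{proof}
Work modulo a prime of $R$. The point $C$ is smooth, so any singular point lies over a multiple root of $Zc^2g$. The roots of $c$ are simple. The forms $Z$, $Z-3U$, and $Z-\pi U$ do not vanish at them, since $c(1,0)=c(1,3)=3$ and $c(1,\pi)=3\omega$. By \eqref{eq:B} and \eqref{eq:d}, neither do $g$ and $d$. So \eqref{eq:trig} is an Eisenstein polynomial at each root of $c$, and there the curve is smooth and $u$ is totally ramified.

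The cubic $g$ has leading coefficient $12$ and discriminant $-2^43^4\omega^2$. Thus only the prime $2$ remains, where the multiple roots of $Zg$ are $u=\infty$ and $u=\omega$. The multiple points of these two fibres are $(1:\omega^2:0)$, where $\Phi_Z=\omega$, and $(\omega:1:1)$, where $\Phi_U=\omega^2$. This proves smoothness.

The Galois closure $\tilde X$ of $X$ over the $u$-line is a cyclic cubic cover of $B$. It is \'etale over the complement $B^\circ$ of the six points over the cusps; let $\tilde X^\circ$ be the preimage of $B^\circ$. As $\tilde X\to X$ has degree $2$, the group $H^1(X_{\bar F},\F_3)$ embeds in $H^1(\tilde X^\circ_{\bar F},\F_3)$. The direct image of $\F_3$ on $B^\circ$ is an iterated extension of constant sheaves. So every composition factor of $H^1(X_{\bar F},\F_3)$ occurs in $H^1(B^\circ_{\bar F},\F_3)$, and hence in $B[3]$ or in the permutation module on the six points. Both are trivial over $F(\zeta_9)$. Therefore Galois acts on $J[3]$ through a $3$-group.
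\end{proof}

We now identify $X$ with the quotient found in \cite[\S9.1]{RSZB22}, or its conjugate.

\begin{lemma}\label{lem:quot}
The map $\Xns(27)_F\to\Xns(9)_F$ factors through $u\colon X\to\Xns(9)_F$.
\end{lemma}
\begin{proof}
Let $G_{27}\subset G_9\subset\GL_2(\Z/27\Z)$ be the groups of the two curves over $F$, so that their determinants are $1$ modulo $3$. Both reduce modulo $3$ to the quaternion group $\{\pm1,\pm\mathbf i,\pm\mathbf j,\pm\mathbf k\}$, where $\mathbf i$ lies in the Cartan subgroup. We have $G_9=G_{27}(1+9\F_3\mathbf j+9\F_3\mathbf k)$. Put $H=G_{27}(1+9\F_3\mathbf j)$. Then $G_9$ acts on $G_9/H\cong\F_3\mathbf k$ by affine maps, with linear part given by conjugation.

Inertia at a cusp is generated by $1+9n$, with $n\ne0$ nilpotent modulo $3$. All three quaternion coordinates of $n$ are non-zero, so the triple cover $X_H\to\Xns(9)_F$ is totally ramified at the cusps. Inertia at an elliptic point has order $4$. It acts by a transposition if its generator reduces to $\pm\mathbf i$ or $\pm\mathbf j$, and trivially otherwise. The three classes $\pm\mathbf i,\pm\mathbf j,\pm\mathbf k$ correspond to the three roots of $\gamma^3=1728$. Only $\pm\mathbf i$ is stable under the whole normaliser, so it corresponds to $\gamma=12$. After exchanging $\mathbf j$ and $\mathbf k$ if necessary, $X_H$ thus has the same ramification as $X$.

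The discriminants of $X$ and $X_H$ then agree up to a square and a constant. Both are squares in the completion at a cusp, so the constant is a square in $F(\zeta_9)$, and hence in $F$. The two Galois closures are therefore obtained from $F(B)$ by adjoining cube roots of functions $\phi$ and $\phi_H$, which $W\mapsto-W$ inverts modulo cubes. Modulo $3$, each of their divisors is plus or minus the difference of the two orbits over the cusps. Inverting $\phi_H$ if necessary, we get $\dv(\phi_H/\phi)=3D$, where the class of $D$ lies in $B(F)[3]$. So, modulo cubes,
\[
\phi_H/\phi=\alpha\phi_0^{\,i},\qquad\phi_0=(l+W)/(l-W),\quad\alpha\in F^\times .
\]
The constant $\alpha$ is a cube, since $W\mapsto-W$ inverts its class.

Both covers have an $F$-point over $u=0$. On $X$ it is $(0:0:1)$, and on $X_H$ it is the CM point of discriminant $-7$, by Lemma~\ref{lem:CM}. So $\phi_0^{\,i}$ is a cube at the point $u=0$, $W=\sqrt{1-4\omega}$ of $B$. There $W$ is a uniformiser of a ramified quadratic extension of $K$, and $\phi_0\equiv1+2W/l\pmod{W^2}$ with $l$ a unit. Cubes of units are $\pm1$ modulo $W^2$. Hence $3\mid i$, and $X\cong X_H$ over the $u$-line.
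\end{proof}

\subsection{The denominator of $j$}\label{subsec:denom}

\begin{prop}\label{prop:denom}
Let $u=U/Z$, in lowest terms, be the image of a rational point of $\Xns(27)$, and suppose that $u\notin\{\infty,1/3,2/3\}$. Then $u\in\Z_3$ and $c(U,Z)=z^3$ for an integer $z$. Put $\Sigma=\{0,3/4,-1,1/2,1,2/5\}$.
\begin{enumerate}[(a)]
\item There is $u_0\in\Sigma$ with $u\equiv u_0\pmod 9$.
\item If $u_0\in\Sigma$ and $u\equiv u_0\pmod3$, then $v(\log z)\ge v(u-u_0)+1$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\ell\ne3$ be a prime dividing $c(U,Z)$. The resultants of $c$ with $Z$, $Z^2-3U^2$, and $Z^2-3UZ+3U^2$ are powers of $3$ up to sign. So $v_\ell(j)=-9v_\ell(c(U,Z))$ by \eqref{eq:g12}. Galois acts on the $27$-torsion of the corresponding Tate curve through the normaliser of a non-split Cartan subgroup. Inertia is unipotent, so it acts trivially, and $27\mid v_\ell(j)$. Frobenius is triangular with diagonal entries $\ell$ and $1$. It is scalar or has trace zero, so $\ell\equiv\pm1\pmod{27}$. Thus $c(U,Z)$ equals $z^3$ if $3\nmid Z$ and $3z^3$ if $3\mid Z$, where
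\begin{equation}\label{eq:27}
z\equiv\pm1\pmod{27}.
\end{equation}

We have $A_3^2+3c^2=4A_2^3$, where
\[
A_2=Z^2-3UZ+3U^2,\qquad A_3=Z^3-9UZ^2+18U^2Z-9U^3 .
\]
Put $(x,Y)=(A_2/z^2,A_3/z^3)$. If $3\mid Z$, then $Y^2=4x^3-27$. This is the Fermat cubic, so $Y=\pm9$ and $A_3=\pm3c$. Now $A_3+3c=2Z(Z-3U)(2Z-3U)$, while $A_3-3c=-2(Z^3-9U^2Z+9U^3)$ is irreducible. This gives the three excluded values of $u$.

So $3\nmid Z$, and $(x,Y)$ lies on $Y^2=4x^3-3$. This is the curve 243a1, whose group of rational points is infinite cyclic with generator $S=(1,1)$ \cite{Cre97}. We have
\begin{equation}\label{eq:Y}
Y=1-6u(1-u)(1-2u)/c(u)\equiv1\pmod 3,
\end{equation}
and $x(3S)=73/36$. Hence $(x,Y)=nS$ with $n\equiv1\pmod3$. The values $u=0,1,1/2$ give $n=1$, and the values $u=3/4,2/5,-1$ give $(7,37)$, that is, $n=-2$.

Let $\psi_1,\psi_2,\psi_3,\psi_4,\ldots=1,1,-6,-37,\ldots$ be the values of the division polynomials at $S$. They satisfy
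\begin{equation}\label{eq:eds}
x(nS)-x(n'S)=-\psi_{n+n'}\psi_{n-n'}/(\psi_n\psi_{n'})^2 .
\end{equation}
As $S$ has non-singular reduction at every prime, $\psi_n^2$ is the exact denominator of $x(nS)$ \cite{Aya92}. So $z=\pm\psi_n$, and the formal group at $3$ shows that $v(\psi_n)=v(n)$. Suppose that $u\equiv u'\pmod 3$ give the points $nS=(x,Y)$ and $n'S=(x',Y')$. Then \eqref{eq:Y}, the equation of the curve, and \eqref{eq:eds} give in turn
\begin{equation}\label{eq:isom}
v(u-u')=v(Y-Y')-1=v(x-x')=v(n-n').
\end{equation}

Put $f(i)=\log\psi_{1+3i}$, $x_i=x((1+3i)S)$, and $\delta_rf(i)=f(i+r)-f(i)$. By \eqref{eq:eds} with $n'=3$,
\begin{equation}\label{eq:second}
\delta_1^2f(i-1)=\log(73-36x_i)\equiv9\pmod{27}.
\end{equation}
Since $f(0)=f(-1)=0$, we get $f(i)\equiv9i(i+1)/2\pmod{27}$. So \eqref{eq:27} forces $n\equiv1$ or $-2\pmod9$, and (a) follows from \eqref{eq:isom}.

For (b), it suffices by \eqref{eq:isom} to show that $\delta_rf\equiv0\pmod{9r}$ for every power $r$ of $3$. This holds for $r=1$. By \eqref{eq:eds} and \eqref{eq:second}, we have $\delta_r\delta_1^2f\equiv0\pmod{27r}$, and hence $\delta_r^3f\equiv0\pmod{27r}$. The identity $\delta_{3r}=3\delta_r+3\delta_r^2+\delta_r^3$ completes the induction.
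\end{proof}

\subsection{Local computations above 3}
We have
\[
\Phi\equiv u+t^3-st+2\pi u^3+3(ut-t^2-u^2+u^4-ut^3)\pmod{3\pi}.
\]
In particular $\Phi\equiv u+t^3\pmod\pi$. By Hensel's lemma, the set $\cD=\{|u|\le1,\ |t|\le1\}$ in $X$ is a closed disc with coordinate $t$, and it extends to a slightly larger disc. On it, $u$ lies in the ring $\cO\langle t\rangle$ of integral convergent power series.

Let $\Gamma_\alpha$ be the fibre of $u$ over $\alpha$. It lies in $\cD$ when $|\alpha|\le1$. The differential $\eta=dt/\Phi_u$ has divisor $\Gamma_\infty+C$, cut out by $Z=0$. We define $L$ using the basis $\eta,t\eta,u\eta$.

Put $\Psi(u,u',t)=(\Phi(u,t)-\Phi(u',t))/(u-u')$. For $Q\in\cD$, let
\[
\eta_Q=\frac{\Psi(u,u_Q,t)}{t-t_Q}\,\eta=-\frac{\Phi(u_Q,t)}{(t-t_Q)(u-u_Q)}\,\eta,
\qquad \xi_Q=\eta_Q-\frac{dt}{t-t_Q}.
\]
The quadratic $\Phi(u_Q,t)/(t-t_Q)$ vanishes at the other two points of the fibre through $Q$. So $\eta_Q$ has simple poles and residue divisor $Q-C$. Moreover,
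\[
\sum_{Q\in\Gamma_0}\eta_Q-\frac{du}u=\frac{\Phi_t(u,t)-\Phi_t(0,t)}u\,\eta .
\]
Dropping holomorphic terms, we see that $\eta_\infty=(3\bar\pi u^2-6sut-9t^2)\eta$ has simple poles and residue divisor $\Gamma_\infty-3C$.

Now fix $Q\in\cD(K)$, and put $\mu=u_Q$, $w=u-\mu$, and $\tau=t-t_Q$. Since $t_Q\equiv-\mu$ and $\mu^3\equiv\mu\pmod\pi$, we have, modulo $3\pi$,
\begin{multline}\label{eq:centred}
\Phi\equiv(1-3\mu)(w+\tau^3)+(3\mu^2-s)\tau+(2\pi+3\mu)w^3\\
+3\bigl(w\tau-(1+\mu)\tau^2-w^2+w^4-w\tau^3\bigr).
\end{multline}
Modulo $3$, this gives $\Phi_u\equiv1$ and $\Psi(u,\mu,t)\equiv1+2\pi w^2$, and therefore
\begin{equation}\label{eq:mod3}
w\equiv s\tau-\tau^3-\pi\tau^9,\qquad\xi_Q\equiv-\pi\tau^5d\tau,\qquad\eta_\infty\equiv0\pmod3 .
\end{equation}

\begin{lemma}\label{lem:local}
Let $\Lambda_Q$ be the primitive of $((1+\mu)\tau+w)\eta$ which vanishes at $Q$.
\begin{enumerate}[(a)]
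\item The primitives of $\eta$, $\tau\eta$, $w\eta$ which vanish at $Q$ lie in $\cO\langle\tau\rangle$. Modulo $\pi$ they are $\tau$, $-\tau^2-\tau^3$, and $(1+\mu)\tau^3-\tau^4$. In particular,
\[
\Lambda_Q\equiv-(1+\mu)\tau^2-\tau^4\pmod\pi .
\]
\item The map $L$ takes the $K$-rational divisors of degree zero on $\cD$ onto $\cO^3$.
\item For every such divisor $a$, we have $\int_a\xi_Q\equiv\Lambda_Q(a)$ and $\int_a\eta_\infty\equiv0\pmod\pi$.
\end{enumerate}
\end{lemma}
\begin{proof}
The three points of a fibre of $u$ are close together, and any two fibres are linearly equivalent. We use this to reduce to short integrals. For $r\in\cO\langle\tau\rangle$ and $P\in\cD$, put $S_r(P)=\int_{\Gamma_{u_P}-3P}r\,d\tau$. Then
\begin{equation}\label{eq:fibre}
3\int_Q^Pr\,d\tau=\int_{\Gamma_{u_P}-\Gamma_\mu}r\,d\tau-S_r(P)+S_r(Q).
\end{equation}
If $P$ has coordinate $\tau$, then the other points of its fibre have coordinates $\tau+x_1$ and $\tau+x_2$. By \eqref{eq:centred}, the sum $\sigma$ and the product $\nu$ of $x_1$ and $x_2$ satisfy
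\[
\sigma\equiv3(1+\mu-\tau),\qquad\nu\equiv-s+3\bigl(\mu^2+(1+\mu)\tau+\tau^2-\tau^3\bigr)\pmod{3\pi}.
\]
Hence, with $\theta$ an indeterminate,
\[
\sum_{i\ge1}\frac{x_1^i+x_2^i}i\,\theta^i=-\log(1-\sigma\theta+\nu\theta^2)\equiv\sigma\theta-\nu\theta^2+3\theta^4-s\theta^6\pmod{3\pi}.
\]
Taylor's formula now gives
\[
S_r\equiv\sigma r-\nu r'+3\,\frac{r^{(3)}}{3!}-s\,\frac{r^{(5)}}{5!}\pmod{3\pi}.
\]
This depends only on $r$ modulo $3$. Using \eqref{eq:mod3}, we find:
\[
\begin{array}{c|cccc}
r\bmod3&1&\tau&w&-\pi\tau^5\\\hline
S_r-S_r(Q)\bmod3\pi&\ -3\tau\ &\ 3\tau^2+3\tau^3\ &\ 3\tau^4-3(1+\mu)\tau^3\ &\ -3\tau^4
\end{array}
\]

(a) For a holomorphic differential, the first term on the right of \eqref{eq:fibre} vanishes. So the claim follows from the first three columns.

(b) By (a), $L$ takes values in $\cO^3$. For $\beta\in\cO$, let $a_i(\beta)$ be the divisor $\{\tau^i=\beta\}-iQ$. In the basis of (a), the integrals over $a_1(\beta_1)$, $a_2(\beta_2)$, and $a_4(\beta_4)$ are integral convergent series in the $\beta_i$. Modulo $\pi$ they are $(\beta_1,*,*)$, $(0,-2\beta_2,*)$, and $(0,0,-4\beta_4)$. By Hensel's lemma, their sum takes every value in $\cO^3$.

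(c) Apply \eqref{eq:abel} to $f=(u-u_P)/(u-\mu)$. It equals $1$ on $\Gamma_\infty$, and $f(C)=(1-3u_P)/(1-3\mu)$. For $\eta_\infty$, the first term on the right of \eqref{eq:fibre} is therefore $-3\log f(C)\equiv0\pmod9$, and $S_r\equiv0\pmod{3\pi}$. This proves the second congruence.

On $X$ we have $u-\alpha=-\Phi(\alpha,t)/\Psi(u,\alpha,t)$. So
\[
f/g_{\dv f}=f(C)\,\Psi(u,\mu,t)/\Psi(u,u_P,t).
\]
For $\xi_Q$, the first term on the right of \eqref{eq:fibre} is thus $-\log h$, where $h=\Psi(\mu,u_P,t_Q)/\Phi_u(Q)$. Write $(w,\tau)$ for the coordinates of $P$. By \eqref{eq:centred} and \eqref{eq:mod3}, modulo $3\pi$,
\begin{align*}
h&\equiv(1+2\pi w^2)\bigl(1+3(w^3-w+\mu w^2)\bigr),\\
\log h&\equiv-\pi w^2-3w^4+sw^6+3(w^3-w+\mu w^2)\\
&\equiv-\pi\tau^6+s\tau^{18}+3(\tau^4+\tau^{12}+\tau^3-\tau^9+\mu\tau^6).
\end{align*}
Let $p_i=\sum a_P\tau(P)^i\in\cO$ be the power sums of $a$. Then $p_{3i}\equiv p_i^3\pmod3$, and cubes in $\cO$ are $0$ or $\pm1$ modulo $3$. So $p_{18}\equiv p_6\pmod3$ and $p_{3i}\equiv p_i\pmod\pi$. As $s-\pi=3\omega$, the sum of $\log h$ over $a$ is $3((1+\mu)p_2+2p_4)$ modulo $3\pi$. With the last column of the table, \eqref{eq:fibre} gives
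\[
\int_a\xi_Q\equiv-(1+\mu)p_2-2p_4+p_4\equiv\Lambda_Q(a)\pmod\pi.\qedhere
\]
\end{proof}

\subsection{Intersection numbers away from 3}
Let $Q=(U:T:Z)$ be an $F$-point of $\cD$, with coordinates coprime in $R$. The differential $\eta$ corresponds to the section $Z$ of the hyperplane bundle, so $[Q,Q]=(Z\Phi_u(Q))^{-1}R$. Here and below, $\Phi_u$ is the derivative of the affine equation. Also $[Q,\Gamma_\infty+C]=ZR$, and $[Q,\Gamma_\infty]$ is the denominator $n_Q$ of $u_Q$. Put
\[
e=C-\Gamma_\infty,\qquad\lambda(Q)=\log n_Q+\tfrac13\log c(u_Q).
\]
Then
\begin{equation}\label{eq:q}
q(Q):=\langle Q,Q+e\rangle=-\log\Phi_u(Q)+\tfrac23\log c(u_Q)-2\lambda(Q).
\end{equation}
In the situation of Proposition~\ref{prop:denom}, we have $\lambda(Q)=\log z$.

We use three pairs of $F$-points of $\cD$:
\[
\begin{array}{cc|c|c|c}
\multicolumn{2}{c|}{\text{pair}}&u&c(U,Z)&\text{difference in }t\\\hline
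(0:0:1)&(3:-\pi:4)&0,\ \ 3/4&1,\ \ 1&-\pi/4\\
(-1:\omega:1)&(1:-1:2)&-1,\ \ 1/2&1,\ \ {-1}&-s/2\\
(1:-1:1)&(-1-3\omega:\omega-3:2)&1,\ \ 1+\tfrac32\omega^2&1,\ \ 17+90\omega&-\pi/2
\end{array}
\]
The last point is the non-CM point found in \cite[\S9.1]{RSZB22}. There $\lambda\in3\pi\cO$, because $17+90\omega\equiv-1\pmod{9\pi}$. At the other five points $\lambda=0$.

Let $\{P_0,P_1\}$ be one of these pairs, and let $Z\in\{2,4\}$ be the last coordinate of its second point. The minor $Z(t_{P_1}-t_{P_0})$ is a unit of $R$, so $[P_0,P_1]=R$ and $\langle P_0,P_1\rangle=\log Z$. Put $a_1=P_1-P_0$ and $u_0=u(P_0)$. By \eqref{eq:centred}, $\Phi_u\equiv1-3u_0\pmod{3\pi}$ at both points. Hence
\begin{equation}\label{eq:self}
\langle a_1,a_1\rangle=-3\log Z-\log\Phi_u(P_0)-\log\Phi_u(P_1)\equiv-3u_0\pmod{3\pi}.
\end{equation}

\subsection{Isolating the known points}

\begin{prop}\label{prop:isolate}
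Let $\{P_0,P_1\}$ be one of the three pairs, labelled so that $u_0=u(P_0)\in\Q$. Let $m=\pm3^k$ with $k\ge0$ and $m\ne1$. Then no $F$-point $P$ of $\cD$ satisfies
\[
\frac{u(P)-u_0}{u(P_1)-u_0}\equiv m\pmod{3^k\pi}\qquad\text{and}\qquad v(\lambda(P))\ge k+2 .
\]
\end{prop}
\begin{proof}
Suppose that $P$ does. Put $N=3^{k+1}$ and $\kappa=3(m^2-m)$, so that $v(\kappa)=v(N)$. We apply Proposition~\ref{prop:cong} to
\[
\Delta=P-P_0-ma_1,\qquad b=P+P_0+ma_1+e,\qquad\xi_b=\sum b_Q\xi_Q-\eta_\infty,
\]
and compute both sides modulo $N\pi$. Note that $\sum b_Q=2$.

Centre the coordinates $\tau$ and $w$ at $P_0$. For $\tau\in\pi\cO$, we have $w\equiv s\tau\pmod{3\tau}$ by \eqref{eq:mod3}. So $\tau(P)\equiv m\tau(P_1)\pmod N$, and $\tau(P_1)^2\equiv-3\pmod{3\pi}$. The power sums $p_i=\tau(P)^i-m\tau(P_1)^i$ of $\Delta$ therefore satisfy
\begin{equation}\label{eq:ps}
p_1\in N\cO,\qquad p_2\equiv-\kappa\pmod{N\pi},\qquad p_i\in N\pi^{i-2}\cO\quad(i\ge2).
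\end{equation}
Thus every $\varphi=\sum\varphi_i\tau^i\in\cO\langle\tau\rangle$ has $\varphi(\Delta)\in N\cO$, and
\begin{equation}\label{eq:eval}
\varphi(\Delta)\equiv-\kappa\varphi_2\pmod{N\pi}\qquad\text{if }\varphi_1\in\pi\cO .
\end{equation}

\emph{The left side.} By symmetry of the pairing,
\[
\langle\Delta,b\rangle=q(\Delta)-(m^2-m)\langle a_1,a_1\rangle,
\]
where $q$ is extended linearly. Each of the three terms in \eqref{eq:q} contributes $0$ modulo $N\pi$. For $\lambda$, this follows from the hypothesis on $P$, from $\lambda(P_0)=0$, and from $m\lambda(P_1)\in N\pi\cO$. For the other two it follows from \eqref{eq:eval}, since $\log\Phi_u\in3\cO\langle\tau\rangle$, while $\frac13\log c(u)\in\cO\langle u\rangle$ and $u\equiv u_0-\tau^3\pmod\pi$. So \eqref{eq:self} gives
\[
\langle\Delta,b\rangle\equiv u_0\kappa\pmod{N\pi}.
\]

\emph{The right side.} By Lemma~\ref{lem:local}(a), $L(\Delta)\in N\cO^3$. By Lemma~\ref{lem:local}(b), there is a divisor $\Delta'$ with $L(\Delta)=NL(\Delta')$.

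Every point $Q$ of $b_\cD$ is congruent to $P_0$ modulo $\pi$. So $\xi_b\equiv-2\pi\tau^5d\tau\pmod3$ by \eqref{eq:mod3}. By \eqref{eq:ps}, $\pi p_6/6$ and all the $3p_i/i$ lie in $N\pi\cO$. Hence $\int_\Delta\xi_b\equiv0\pmod{N\pi}$.

For the same reason, $\Lambda_Q(\Delta')\equiv\Lambda_{P_0}(\Delta')\pmod\pi$. So Lemma~\ref{lem:local} and \eqref{eq:eval} give
\[
-N\int_{\Delta'}\xi_b\equiv-2N\Lambda_{P_0}(\Delta')=-2\Lambda_{P_0}(\Delta)\equiv(1+u_0)\kappa\pmod{N\pi}.
\]

Proposition~\ref{prop:cong} now says that $u_0\kappa\equiv(1+u_0)\kappa\pmod{N\pi}$. This contradicts $v(\kappa)=v(N)$.
\end{proof}

\subsection{Finishing the proof of Theorem~\ref{thm:main}}
Take a rational point of $\Xns(27)$. It is not a cusp, since $c$ has no rational root. Let $P\in X(F)$ be its image under Lemma~\ref{lem:quot}, and suppose that $u=u(P)$ is not in \eqref{eq:table}. By Proposition~\ref{prop:denom}, we have $u\in\Z_3$, so $P\in\cD$, and $u$ is congruent modulo $9$ to an element of $\Sigma$.

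Suppose first that this element is $u_0\ne2/5$. Let $P_0$ be the listed point over $u_0$, and let $P_1$ be its partner. Since $u-u_0$ is a non-zero rational number, $v(u-u_0)=k+1$ for an integer $k\ge1$. The ratio in Proposition~\ref{prop:isolate} has valuation $k$, so it is congruent to $\pm3^k$ modulo $3^k\pi$.

Suppose instead that $u\equiv2/5\pmod9$. Take the third pair, with $u_0=1$ and $k=0$. Then $u-u_0\equiv3$ and $u(P_1)-u_0\equiv-3\pmod{3\pi}$, so the ratio is $-1$ modulo $\pi$.

In both cases, Proposition~\ref{prop:denom}(b) gives $v(\lambda(P))\ge k+2$, which contradicts Proposition~\ref{prop:isolate}. So $u$ is one of the eight values in \eqref{eq:table}. By Lemma~\ref{lem:CM}, each of the eight $j$-invariants gives exactly one rational point. This proves Theorem~\ref{thm:main}, and with it Theorem~\ref{thm:images}.\qed

\end{document}
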